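\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Har}{\operatorname{Har}_+(\D)}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}

\title[Invertibility without the Corona Theorem]{Invertibility in Nevanlinna
quotient algebras without the Corona Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a Blaschke product with zeros $\Lambda$. Nicolau and Thomas related
invertibility in the quotient $\N/B\N$ of the Nevanlinna class to the existence
of a harmonic majorant for $-\log|B|$ on the sets
$\{\rho(z,\Lambda)\ge e^{-H(z)}\}$, where $H$ is positive and harmonic. We give
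a short, self-contained proof of their theorem, with explicit constants. The
Corona Theorem, on which the original proof depends, is replaced by one
absolutely convergent integral. The argument also applies to the Smirnov class.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Har$ be the cone of positive harmonic functions on the unit disc $\D$. An
analytic function $f$ on $\D$ belongs to the Nevanlinna class $\N$ when
$\log|f|\le U$ for some $U\in\Har$. Fix a Blaschke product $B$ with zeros
$\Lambda=\{\lambda_k\}\ne\emptyset$, repeated according to multiplicity. The
class of $f$ is invertible in $\N/B\N$ exactly when the equation
\begin{equation}\label{bezout}
fg=1+Bh
\end{equation}
has a solution $g,h\in\N$. This forces $|f|\ge e^{-H}$ on $\Lambda$ for some
$H\in\Har$, and one wants to know for which $H$ such a bound is also sufficient.

The question comes from the algebra $H^\infty$ of bounded analytic functions.
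Distances will be measured in the pseudohyperbolic metric
\[
\rho(z,w)=\frac{|z-w|}{|1-\bar wz|},\qquad z,w\in\D .
\]
Gorkin, Mortini and Nikolski \cite{GMN} showed that every positive constant lower
bound on $\Lambda$ suffices for invertibility in $H^\infty/BH^\infty$ if and only
if $|B|$ is bounded away from zero on each set $\{\rho(z,\Lambda)>\varepsilon\}$.
Nikolski and Vasyunin \cite{NV} then constructed Blaschke products for which the
threshold between sufficient and insufficient bounds is any given number in
$(0,1)$.

For $\N$, the counterpart of the first result is due to Massaneda, Nicolau and
Thomas \cite{MNT}. The case of an individual function $H$ was treated by Nicolau
and Thomas \cite{NT}; see also the survey \cite{MT}. Two definitions are needed to
state their result.

\begin{definition}
A \emph{harmonic majorant} of a function $\varphi$ on a set $E\subset\D$ is a
function $U\in\Har$ with $\varphi\le U$ on $E$. For $H\in\Har$ we write
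\[
E_H=\{z\in\D:\rho(z,\Lambda)\ge e^{-H(z)}\}.
\]
\end{definition}

\begin{definition}
Put $\lambda_k^*=\lambda_k/|\lambda_k|$, or $\lambda_k^*=1$ if $\lambda_k=0$, and
let $I_k$ be the arc $\{\xi\in\partial\D:|\xi-\lambda_k^*|\le1-|\lambda_k|\}$.
By the Blaschke condition, the series
\[
H_\Lambda(z)=\sum_k\int_{I_k}\frac{1-|z|^2}{|\xi-z|^2}\,|d\xi|
\]
defines a function in $\Har$.
\end{definition}

The following is \cite[Theorem 1]{NT}. There the constants are universal but
unspecified; here they are explicit.

\begin{theorem}\label{main}
Let $B$ be a Blaschke product with zeros $\Lambda=\{\lambda_k\}$ and let
$H\in\Har$. Given $C>0$, consider the functions $f\in H^\infty$ such that
\begin{equation}\label{lower}
\|f\|_\infty\le1\quad\text{and}\quad|f(\lambda_k)|>e^{-CH(\lambda_k)}
\ \text{ for all }k.
\end{equation}
\begin{enumerate}[(a)]
\item Let $0<C<1$. If $-\log|B|$ has a harmonic majorant on $E_H$, then
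\eqref{bezout} has a solution $g,h\in\N$ for every $f$ satisfying \eqref{lower}.
\item Let $C_0>0$ and $C=1000+54/C_0$. If $H\ge C_0H_\Lambda$ and \eqref{bezout}
has a solution $g,h\in\N$ for every $f$ satisfying \eqref{lower}, then $-\log|B|$
has a harmonic majorant on $E_H$.
\end{enumerate}
\end{theorem}

In \cite{NT}, part (a) is reduced to the Corona Theorem for $\N$. Mortini
\cite{M} (see also \cite{Ma}) derived that theorem from Wolff's theorem on ideals
of $H^\infty$, which in turn contains Carleson's Corona Theorem \cite{Ca}. Our
main point is that none of these results is needed. If $V\in\Har$ is large, the
set $\{|B|\le e^{-V}\}$ lies within distance $1/8$ of $\Lambda$, and the Blaschke
condition alone makes $dA/(1-|z|^2)$ a finite measure there. A cutoff supported
on this set therefore leads to a $\dbar$-equation with integrable data. That is
too weak for a bounded solution, but it is enough in $\N$. No Carleson measures,
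duality or boundary values appear. We have not found this observation in the
literature. The scheme of correcting a smooth solution by a $\dbar$-equation is
H\"ormander's \cite{Ho1}, and the kernel we use, a derivative of Green's function,
is classical; see \cite[Chapter VIII]{Ga}. The lower bound for $f$ near $\Lambda$
is obtained from the Schwarz Lemma, as in \cite{NT}.

For part (b) we keep the idea of \cite{MNT} and \cite{NT}, which is to test the
hypothesis on a Blaschke product vanishing at points of $E_H$ where $|B|$ is
smallest. We centre the construction at a separated set of zeros of $B$. Harnack's
inequality for Green's function then replaces the two auxiliary results of
\cite{NT} on sequences close to $\Lambda$. The Whitney decomposition, and the
verification that its squares meet $E_H$, also disappear.

Section \ref{proof} contains the proof of Theorem \ref{main}, after which we
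recover the Corona Theorem for $\N$ by the same method. Section \ref{smirnov}
deals with the Smirnov class.

Throughout, $dA$ is area measure and $\dbar=\partial/\partial\bar z$. We use three
textbook facts. The first is Harnack's inequality: $H(z)\le\frac{1+r}{1-r}H(w)$
if $H\in\Har$ and $\rho(z,w)\le r$. The second is the Schwarz Lemma:
$|f(z)-f(w)|\le2\rho(z,w)$ and $(1-|z|^2)|f'(z)|\le1$ if $\|f\|_\infty\le1$. The
third is that for integrable $\psi\in C^\infty(\D)$, the Cauchy transform
$v(z)=\frac1\pi\int_\D\psi(\zeta)(z-\zeta)^{-1}dA(\zeta)$ is smooth in $\D$ and
satisfies $\dbar v=\psi$ \cite[Theorem 1.2.2]{Ho2}.

\section{Theorem 1}\label{proof}

We begin with two lemmas. The first is \cite[Proposition 4.1]{HMNT}, and we
include its short proof.

\begin{lemma}\label{far}
For $0<\delta<1$ and $z\in\D$,
\[
\sum_{k:\,\rho(z,\lambda_k)\ge\delta}\log\frac1{\rho(z,\lambda_k)}
\le\frac9\delta\,H_\Lambda(z).
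\]
In particular, $-\log|B(z)|\le9H_\Lambda(z)/\delta$ when
$\rho(z,\Lambda)\ge\delta$.
\end{lemma}

\begin{proof}
For $\xi\in I_k$ we have
\[
|\xi-z|\le1-|\lambda_k|+|1-\overline{\lambda_k^*}z|
\le2(1-|\lambda_k|)+|1-\bar\lambda_kz|\le3|1-\bar\lambda_kz| .
\]
The length of $I_k$ is at least $1-|\lambda_k|^2$, so the $k$-th term of
$H_\Lambda(z)$ is at least
\[
\frac{(1-|\lambda_k|^2)(1-|z|^2)}{9|1-\bar\lambda_kz|^2}
=\frac{1-\rho(z,\lambda_k)^2}{9}.
\]
It remains to note that $\log(1/t)\le(1-t)/t\le(1-t^2)/\delta$ for
$\delta\le t<1$.
\end{proof}

The second lemma takes the place of the Corona Theorem. Put
\[
\Omega=\{z\in\D:\rho(z,\Lambda)<1/8\}.
\]

\begin{lemma}\label{dbar}
Suppose that $\psi\in C^\infty(\D)$ vanishes outside $\Omega$ and that
$(1-|z|^2)\psi(z)$ is bounded. Then there is $u\in C^\infty(\D)$ such that
$\dbar u=\psi$ and $|u|$ has a harmonic majorant on $\D$.
\end{lemma}

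\begin{proof}
We may assume that $(1-|z|^2)|\psi(z)|\le1$. Since
$1-\bar\zeta z=1-|z|^2+z(\bar z-\bar\zeta)$, we have
\begin{equation}\label{triangle}
|1-\bar\zeta z|\le2(1-|z|)+|z-\zeta|,\qquad z,\zeta\in\D .
\end{equation}
Taking $z=\lambda_k$, we see that $\rho(\zeta,\lambda_k)<1/8$ implies
$|\zeta-\lambda_k|<(1-|\lambda_k|)/2$, and hence $1-|\zeta|^2>(1-|\lambda_k|)/2$.
Therefore
\[
\int_\Omega\frac{dA(\zeta)}{1-|\zeta|^2}\le\frac\pi2\sum_k(1-|\lambda_k|)<\infty .
\]
It follows that $\psi$ is integrable, and that
\begin{equation}\label{P}
P(z)=\int_\Omega\Re\frac{1+\bar\zeta z}{1-\bar\zeta z}\,
\frac{dA(\zeta)}{1-|\zeta|^2}
\end{equation}
belongs to $\Har$. As the real part in \eqref{P} equals
$(1-|\zeta z|^2)/|1-\bar\zeta z|^2$, we have
$P(z)\ge\int_\Omega|1-\bar\zeta z|^{-2}dA(\zeta)$. Define
\[
u(z)=\frac1\pi\int_\Omega
\Bigl(\frac1{z-\zeta}+\frac{\bar\zeta}{1-\bar\zeta z}\Bigr)\psi(\zeta)\,dA(\zeta).
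\]
This is the Cauchy transform of $\psi$ plus an analytic function, so $u$ is smooth
and $\dbar u=\psi$. The kernel equals
$(1-|\zeta|^2)/\bigl((z-\zeta)(1-\bar\zeta z)\bigr)$, whence
\[
|u(z)|\le\frac1\pi\int_\Omega\frac{dA(\zeta)}{|z-\zeta|\,|1-\bar\zeta z|}.
\]
Since $|1-\bar\zeta z|\ge1-|z|$, the disc $|\zeta-z|<1-|z|$ contributes at most
$2$ to the right-hand side. Outside this disc, \eqref{triangle} shows that the
integrand is at most $3|1-\bar\zeta z|^{-2}$. Thus $|u|\le2+P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Choose $\kappa\in(C,1)$, and then $\delta\in(0,1/8)$ so small that
$C\frac{1+\delta}{1-\delta}\le\kappa$ and $\delta^{1-\kappa}\le1/4$. Let $U$ be a
harmonic majorant of $-\log|B|$ on $E_H$, and set
\[
V=U+\frac9\delta H_\Lambda+H+1,\qquad S=\{z\in\D:|B(z)|\le e^{-V(z)}\}.
\]
Let $f$ satisfy \eqref{lower}. We claim that
\begin{equation}\label{claim}
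S\subset\Omega\qquad\text{and}\qquad|f|\ge e^{-V}\ \text{ on }S.
\end{equation}
Indeed, let $z\in S$, let $\lambda$ be a zero of $B$ nearest to $z$, and put
$t=\rho(z,\lambda)$. Lemma \ref{far} gives $t<\delta$, so $z\in\Omega$. Since
$V>U$, we have $z\notin E_H$, that is, $t<e^{-H(z)}$. Hence
$t=t^{1-\kappa}t^\kappa\le\frac14e^{-\kappa H(z)}$. By Harnack's inequality
$CH(\lambda)\le\kappa H(z)$, and the Schwarz Lemma yields
\[
|f(z)|\ge|f(\lambda)|-2t\ge\tfrac12e^{-\kappa H(z)}\ge e^{-V(z)} .
\]

Now take an analytic function $F$ with $|F|=e^{-V}$ and put $W=B/F$, so that
$S=\{|W|\le1\}$. Fix a smooth function $\eta\colon\mathbb C\to[0,1]$ with
$\eta(w)=1$ for $|w|\le1/2$ and $\eta(w)=0$ for $|w|\ge1$, and let
$\chi=\eta\circ W$. Then $\chi=1$ near the zeros of $B$. Also $\chi=0$ on the open
set $\D\setminus S$, which contains the zeros of $f$ by \eqref{claim}. So the
functions
\[
\frac\chi f,\qquad\frac{\chi-1}B,\qquad\psi=\frac{F^3\,\dbar\chi}{fB},
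\]
taken to be $0$ where their denominators vanish, are smooth in $\D$. The first two
are at most $2e^V$ in modulus, and $\psi$ vanishes outside $\Omega$.

Let $M=\sup|\dbar\eta|$. At a point where $\dbar\chi\ne0$ we have
$1/2\le|W|\le1$, so $|fB|\ge|F|^2/2$. Moreover, the Schwarz Lemma applied to $B$
and $F$ gives
\begin{equation}\label{gradient}
|F\,\dbar\chi|\le M|FW'|=M|B'-WF'|\le\frac{2M}{1-|z|^2}.
\end{equation}
Thus $(1-|z|^2)|\psi|\le4M$. Let $u$ be the solution of $\dbar u=\psi$ given by
Lemma \ref{dbar}, and define
\[
g=\frac\chi f-\frac{Bu}{F^3},\qquad h=\frac{\chi-1}B-\frac{fu}{F^3}.
\]
Then $fg-Bh=1$ and $\dbar g=\dbar h=0$. Finally, $|g|$ and $|h|$ are at most
$e^{3V}(2+|u|)\le e^{3V+1+|u|}$. Since $|u|$ has a harmonic majorant, $g,h\in\N$.

\medskip
(b) Let $J$ be a maximal set of zeros of $B$ whose mutual distances are at least
$1/8$. Every zero of $B$ is at distance less than $1/8$ from a point of $J$. For
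$\mu\in J$ consider the compact set
\[
K_\mu=\{z\in E_H:\rho(z,\mu)\le1/4\}.
\]
These sets cover $E_H\cap\Omega$. Remove from $J$ the points for which $K_\mu$ is
empty, and for each remaining $\mu$ let $a_\mu$ minimize $|B|$ on $K_\mu$.

If $\rho(z,\mu)\ge1/2$, the function $w\mapsto-\log\rho(z,w)$ is positive and
harmonic on the disc $\{\rho(w,\mu)<1/2\}$. Since $\rho(a_\mu,\mu)\le1/4$,
Harnack's inequality in that disc gives
\begin{equation}\label{green}
\log\frac1{\rho(z,a_\mu)}\le3\log\frac1{\rho(z,\mu)} .
\end{equation}
The case $z=0$ shows that $\{a_\mu\}$ is a Blaschke sequence. Let $f$ be its
Blaschke product, with $f=1$ if $J$ is empty.

We check that $f$ satisfies \eqref{lower}. Fix $\lambda\in\Lambda$ and write
\[
-\log|f(\lambda)|=\sum_{\mu\in J}\log\frac1{\rho(\lambda,a_\mu)} .
\]
By \eqref{green} and Lemma \ref{far}, the terms with $\rho(\lambda,\mu)\ge1/2$ add
up to at most $54H_\Lambda(\lambda)$. In each of the other terms
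$\rho(\lambda,a_\mu)<3/4$, so the fact that $a_\mu\in E_H$ and Harnack's
inequality give
\[
\log\frac1{\rho(\lambda,a_\mu)}\le H(a_\mu)\le7H(\lambda).
\]
There are at most $136$ such terms. To see this, move $\lambda$ to $0$ by an
automorphism. The points $\mu$ in question then lie in $\{|w|<1/2\}$, at Euclidean
distance at least $3/32$ from each other, and comparing areas bounds their number
by $(35/3)^2<137$. Altogether,
\[
-\log|f(\lambda)|\le952H(\lambda)+54H_\Lambda(\lambda)<CH(\lambda).
\]

By hypothesis, $fg=1+Bh$ for some $g,h\in\N$. Choose $U\in\Har$ with
$\log|h|\le U$. Since $f(a_\mu)=0$, we have $B(a_\mu)h(a_\mu)=-1$. If
$z\in K_\mu$, then $\rho(z,a_\mu)\le1/2$, and so
\[
-\log|B(z)|\le-\log|B(a_\mu)|=\log|h(a_\mu)|\le U(a_\mu)\le3U(z).
\]
Thus $-\log|B|\le3U$ on $E_H\cap\Omega$. Outside $\Omega$, Lemma \ref{far} gives
$-\log|B|\le72H_\Lambda$. Hence $3U+72H_\Lambda$ is the required majorant.
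\end{proof}

The proof of Theorem \ref{main} is now complete. As a by-product, the cutoff from
part (a), combined with the Koszul complex as in \cite{Ho1}, gives an elementary
proof of Mortini's theorem \cite[Satz 4]{M}.

\begin{corollary}
Let $f_0,\dots,f_n\in\N$, and suppose that $-\log\sum_j|f_j|$ has a harmonic
majorant on $\D$. Then $\sum_jf_jg_j=1$ for some $g_0,\dots,g_n\in\N$.
\end{corollary}

\begin{proof}
Every nonzero element of $\N$ is a Blaschke product times an invertible element.
We may therefore assume that the $f_j$ are nonconstant Blaschke products and that
$D=\sum_j|f_j|^2\ge e^{-U}$, with $U\in\Har$. Take $B=f_0$ and
$V=U+72H_\Lambda+1$, and define $S$, $F$ and $\chi$ as in part (a). Lemma
\ref{far} shows that $S\subset\Omega$. The smooth functions
\[
\varphi_0=\frac{\chi\bar B}{D}+\frac{1-\chi}B,\qquad
\varphi_j=\frac{\chi\bar f_j}{D}\quad(1\le j\le n)
\]
satisfy $\sum_jf_j\varphi_j=1$ and $|\varphi_j|\le3e^V$, and they are analytic
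outside $S$. By \eqref{gradient} and the Schwarz Lemma,
$(1-|z|^2)|\dbar\varphi_j|$ is at most a constant times $e^{2V}$. So Lemma
\ref{dbar} provides solutions of $\dbar u_{jk}=F^3\varphi_j\dbar\varphi_k$ whose
moduli have harmonic majorants. Put
\[
g_j=\varphi_j+F^{-3}\sum_k(u_{jk}-u_{kj})f_k .
\]
Then $\sum_jf_jg_j=1$ by antisymmetry. Since $\sum_kf_k\varphi_k=1$ and
$\sum_kf_k\dbar\varphi_k=0$, each $g_j$ is analytic, and it lies in $\N$ as in
part (a).
\end{proof}

\section{Quotients of the Smirnov class}\label{smirnov}

Call a harmonic function \emph{quasi-bounded} if it is the Poisson integral of an
element of $L^1(\partial\D)$. The Smirnov class $\N^+$ consists of the analytic
functions $f$ for which $\log|f|$ has a quasi-bounded harmonic majorant on $\D$.
Our argument also proves the version of Theorem \ref{main} stated in
\cite[Section 4]{NT}.

\begin{theorem}
Theorem \ref{main} remains true if $\N$ is replaced by $\N^+$, and $H$ and the
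harmonic majorants are required to be quasi-bounded.
\end{theorem}

\begin{proof}
The function $H_\Lambda$ is the Poisson integral of the integrable function
$2\pi\sum_k\mathbf 1_{I_k}$. By Fubini's theorem, the function $P$ in \eqref{P} is
the Poisson integral of the integrable function
$\xi\mapsto\int_\Omega|1-\bar\zeta\xi|^{-2}dA(\zeta)$. Hence in part (a) both $V$
and the majorant of $|u|$ are quasi-bounded, and $g,h\in\N^+$. In part (b) we have
$h\in\N^+$, so $U$ can be chosen quasi-bounded, and then $3U+72H_\Lambda$ is
quasi-bounded too.
\end{proof}

\end{document}
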